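\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathcal E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\tr}{tr}

\title{Rigidity of the Unmarked Entropy Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The entropy spectrum of a hyperbolic surface, introduced by
Basmajian and Parlier, records the entropies of its connected
subsurfaces. They showed that it determines a closed surface when
each value is labelled by its subsurface. We prove that the labels
are unnecessary: closed orientable hyperbolic surfaces with the same
set of entropies are isometric. Neither the multiplicities nor the
genus need to be given, and it suffices to know the set near zero.
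The proof rests on an asymptotic formula for the entropy of the
complement of a long curve, the near linearity of length on a
one-holed torus, and analytic continuation of a Patterson--Sullivan
integral.
\end{abstract}

\maketitle

\section{Introduction}

Marked spectra usually determine a hyperbolic surface. Once the
marking is forgotten, the answer depends on the spectrum. The
unmarked length spectrum determines a generic closed surface
\cite{Wolpert}, but not every one \cite{Sunada,Vigneras}. The lengths
of simple closed geodesics also determine a generic surface
\cite{BCK}. Mondal obtained rigidity for all closed surfaces by
recording intersection angles together with lengths \cite{Mondal}.

Let $X$ be a closed connected orientable hyperbolic surface. A
\emph{subsurface} of $X$ is a component $Y$ of the complement of a
possibly empty union of disjoint simple closed geodesics. Its
\emph{entropy} $h(Y)\in(0,1]$ is the exponential growth rate of the
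number of closed geodesics in $Y$. Equivalently, it is the critical
exponent of the Fuchsian group $\pi_1Y$. Consider the set
\[
\E(X)=\{h(Y): Y\text{ is a subsurface of }X\}.
\]
Basmajian and Parlier introduced this \emph{entropy spectrum} in a
marked and an unmarked form. They proved that it is reverse
well-ordered and described its accumulation points
\cite[Theorem~1.5]{BP}. They also proved that the marked spectrum,
that is, the function $Y\mapsto h(Y)$, determines $X$
\cite[Theorem~2.4]{BP}. As far as we know, rigidity of the unmarked
spectrum was open even for generic surfaces.

We show that it holds for every surface, and that only the smallest
entropies are needed.

\begin{theorem}\label{thm:main}
Let $X$ and $X'$ be closed connected orientable hyperbolic surfaces.
If
\[
\E(X)\cap(0,\varepsilon)=\E(X')\cap(0,\varepsilon)
\]
for some $\varepsilon>0$, then $X$ and $X'$ are isometric.
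\end{theorem}

The equality is one of sets, and the isometry may reverse
orientation. In particular, entropies distinguish all the isospectral
surfaces of Vign\'eras and Sunada.

The proof reads the whole surface from one accumulation point. We
choose a one-holed torus $T\subset X$, with complement $Z$, such that
the only entropies of $X'$ slightly above $h(Z)$ come from cutting
along curves in finitely many one-holed tori. For a long simple curve
$v\subset T$, the difference $h(X\setminus v)-h(Z)$ is approximately
$e^{-h(Z)\ell(v)}$ times the value of an analytic function on
$\partial T$. A pigeonhole argument in the Farey tree recovers both
$T$ and this function from the unordered values. The complex
singularities of the function then reveal the limit set of $\pi_1Z$.

The near linearity used in the pigeonhole argument is a quantitative
form of the flatness of the length norm discovered by McShane and
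Rivin \cite{MR}; compare the multiplicity bound of Doan, Li and
Nguyen quoted in \cite{GMS}. Extracting geometry from the asymptotics
of long simple curves is also the method of \cite{MP,Mondal}.

\subsection*{Structure of the paper}

Section~\ref{sec:prelim} contains a compactness lemma for
subsurfaces, the estimates on a one-holed torus, the entropy
asymptotics, and two facts about limit sets.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.
Section~\ref{sec:nonsep} shows that the complements of nonseparating
curves already suffice.

\section{Preliminaries}\label{sec:prelim}

We write $A\ll B$ for $A=O(B)$, and $A\asymp B$ when $A\ll B\ll A$.
Constants may depend on the surfaces under consideration. We use
throughout that entropy is strictly monotone: if $Z\subsetneq Y$ are
subsurfaces, then $h(Z)<h(Y)$ \cite[Lemma~2.3]{BP}.

\subsection{Limits of subsurfaces}

The following version of \cite[Theorem~1.5]{BP} keeps track of
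inclusions and Euler characteristics.

\begin{lemma}\label{lem:limit}
Let $Y_n$ be pairwise distinct subsurfaces of $X$ with
$h(Y_n)\to h>0$. Then there is a subsurface $Z$ with $h(Z)=h$ such
that $Z\subset Y_n$ and $|\chi(Z)|<|\chi(Y_n)|$ for infinitely
many $n$.
\end{lemma}

\begin{proof}
The number $h(Y_n)$ is the topological entropy of the geodesic flow
on the convex core of $\pi_1Y_n$ \cite{Sullivan84}. Let $m_n$ be the
image in $T^1X$ of its measure of maximal entropy. After passing to a
subsequence, $m_n$ converges to an invariant probability measure $m$,
and $\partial Y_n$ converges in the Hausdorff topology to a geodesic
lamination $\lambda$. Entropy is upper semicontinuous
\cite{Newhouse}, so some ergodic measure $m'$ carried by the support
of $m$ has entropy at least $h$. Geodesics in this support do not
cross $\lambda$, since transverse crossing is an open condition.

A lamination has zero entropy \cite{BS}. Hence a typical geodesic for
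$m'$ lies in a fixed component $W$ of $X\setminus\lambda$. It returns
to a compact subset of $W$ at arbitrarily large positive and negative
times, so it lies in the convex core of $\pi_1W$. This core is not a
closed geodesic, because $m'$ has positive entropy. Its interior is
therefore a subsurface $Z\subset W$, and $h(Z)\ge h$.

Remove thin boundary collars from $Z$ to obtain a compact set
$Z_0\subset Z$. Every complete geodesic that meets $Z$ meets $Z_0$.
For large $n$ the multicurve $\partial Y_n$ misses $Z_0$, and hence
misses $Z$. Also $Y_n$ meets $Z$, because the support of $m$ does.
Thus $Z\subset Y_n$, which forces $h(Z)=h$. Finally, a subsurface
that contains $Z$ and has the same area is the union of $Z$ with some
of its boundary curves. There are only finitely many of these.
\end{proof}

By strict monotonicity, the lemma shows that each entropy is attained
by finitely many subsurfaces. Put
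\[
\E_k(X)=\{h(Y):|\chi(Y)|\le k\},
\]
so that $\E_0(X)$ is empty. The lemma also shows that
\begin{equation}\label{eq:derived}
\text{every positive accumulation point of $\E_k(X)$ lies in
$\E_{k-1}(X)$.}
\end{equation}

\subsection{Lengths and feet on a one-holed torus}

Let $T$ be a one-holed torus with geodesic boundary of length $L>0$.
Its interior simple closed geodesics correspond to the primitive
vectors $\pm v\in H_1(T,\Z)=\Z^2$, and their lengths satisfy
$\ell(v)\asymp|v|$. Put $\tr v=2\cosh(\ell(v)/2)$. When
$\det(a,b)=\pm1$, the Fricke relations read
\begin{equation}\label{eq:fricke}
\begin{aligned}
\tr(a+b)+\tr(a-b)&=\tr a\,\tr b,\\
\tr(a+b)\,\tr(a-b)&=(\tr a)^2+(\tr b)^2+4\sinh^2(L/4).
\end{aligned}
\end{equation}
The lengths of $a$, $b$ and $a+b$ determine the marked torus.

Exactly one simple orthogeodesic from $\partial T$ to itself is
disjoint from $v$. By the pentagon formula
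\cite[Theorem~2.3.4]{Buser}, its length $d(v)$ satisfies
\begin{equation}\label{eq:arc}
\sinh\frac{d(v)}2\,\sinh\frac L4=\cosh\frac{\ell(v)}2 .
\end{equation}
Its two feet are antipodal on $\partial T$, so they define one point
$t(v)\in\R/\frac L2\Z$ in an arclength coordinate. These points have
the same cyclic order as the lines $\R v$. We orient $\Z^2$ so that
$t$ increases counterclockwise.

We use the Farey tree as in \cite{Bowditch}. Choose a positive basis
$e_1,e_2$ minimizing $\ell(e_1)+\ell(e_2)+\ell(e_1+e_2)$. The three
\emph{roots} are the pairs
\[
(e_1,e_1+e_2),\qquad(e_1+e_2,e_2),\qquad(e_2,-e_1).
\]
A pair $C=(a,b)$ has \emph{edges} $a,b$, \emph{mediant} $u=a+b$, and
\emph{children} $(a,u)$ and $(u,b)$. A \emph{cone} is a root or a
descendant of a root. We identify it with the open sector spanned by
its edges. Two cones are nested or disjoint, and every primitive
vector in a cone $C$ is the mediant of exactly one cone contained
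in $C$.

Let $w_C$ be the linear functional with $w_C(a)=\ell(a)$ and
$w_C(b)=\ell(b)$, and put $t_C=t(u)$. Finally, set
\[
\kappa=8\cosh^2(L/4),\qquad \kappa_1=2\sinh(L/2).
\]

\begin{lemma}\label{lem:torus}
Let $C=(a,b)$ be a cone with mediant $u$, and put
$m=\min(\ell(a),\ell(b))$. The differences $\ell(u)-\ell(a)$ and
$\ell(u)-\ell(b)$ are bounded below by a positive constant, and
\begin{equation}\label{eq:defect}
0<\ell(a)+\ell(b)-\ell(u)=\kappa e^{-\ell(u)}\bigl(1+O(e^{-m})\bigr).
\end{equation}
Moreover, the following estimates hold uniformly in $C$.
\begin{enumerate}
\item[(i)] For every cone $V\subset C$,
\[
|w_V-w_C|\ll|u|e^{-\ell(u)},\qquad |t_V-t_C|\ll e^{-\ell(u)}.
\]
In particular, $\ell(v)=w_C(v)+O(|v||u|e^{-\ell(u)})$ and
$t(v)=t_C+O(e^{-\ell(u)})$ for every primitive $v\in C$.
\item[(ii)] For cones $V_-\subset(a,u)$ and $V_+\subset(u,b)$,
\[
|w_{V_+}-w_{V_-}|\asymp|u|e^{-\ell(u)}.
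\]
\item[(iii)] For the same cones,
\begin{align*}
w_{V_+}-w_{V_-}
&=\kappa e^{-\ell(u)}\bigl(\det(u,\cdot)+O(|u|e^{-m})\bigr),\\
t_{V_+}-t_{V_-}
&=\kappa_1e^{-\ell(u)}\bigl(1+O(e^{-m})\bigr).
\end{align*}
\end{enumerate}
\end{lemma}

The last formula is the leading term of a gap in the identities of
McShane and Mirzakhani \cite{McShane,Mirzakhani}.

\begin{proof}
Every cone satisfies $\ell(a+b)\ge\ell(a-b)$. For the roots this
follows from minimality. If it holds for $(a,b)$, then
$\tr u\ge\frac12\tr a\,\tr b>\tr b$, so
$\tr(u+a)=\tr u\,\tr a-\tr b>\tr b$. The other child is symmetric.
The inequality $\tr u\ge\frac12\tr a\,\tr b$ also gives the first
assertion of the lemma. Solving \eqref{eq:fricke} for the larger
trace, we find
\[
\cosh\frac{\ell(a)+\ell(b)}2-\cosh\frac{\ell(u)}2
=p-\sqrt{p^2-\cosh^2(L/4)},
\qquad p=\sinh\frac{\ell(a)}2\sinh\frac{\ell(b)}2 .
\]
Expanding both sides gives \eqref{eq:defect}.

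\medskip
\noindent\textbf{1. Proof of (i) and (iii).}
Let $\delta$ denote the defect in \eqref{eq:defect}. Evaluation at
$a$ and $b$ shows that
\begin{equation}\label{eq:wstep}
w_{(a,u)}=w_C-\delta\det(a,\cdot),\qquad
w_{(u,b)}=w_C+\delta\det(b,\cdot).
\end{equation}
The orthogeodesics associated with $a$, $u$ and $u+a$ cut $T$ into
two right-angled hexagons. The side between the last two has length
$s=t(u)-t(u+a)$, and \cite[Theorem~2.4.1]{Buser} gives
\[
\cosh s-1
=\frac{\cosh\bigl(d(u+a)-d(u)\bigr)+\cosh d(a)}
{\sinh d(u)\,\sinh d(u+a)}.
\]
By \eqref{eq:arc},
$e^{d(v)}=\sinh^{-2}(L/4)\,e^{\ell(v)}(1+O(e^{-\ell(v)}))$.
Substituting this, and using \eqref{eq:defect} for the cone $(a,u)$,
we get
\begin{equation}\label{eq:tstep}
t_C-t_{(a,u)}=\sinh(L/2)\,e^{-\ell(u)}\bigl(1+O(e^{-m})\bigr).
\end{equation}
The same estimate holds for $t_{(u,b)}-t_C$.

Sum \eqref{eq:wstep} and \eqref{eq:tstep} along the path from $C$ to
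$V$. The lengths of the mediants increase by a definite amount at
each step, so this proves (i). The mediants of the two children of
$C$ have length at least $\ell(u)+m-O(1)$. Applying (i) to the
children, together with \eqref{eq:wstep} and \eqref{eq:tstep},
proves (iii).

\medskip
\noindent\textbf{2. Proof of (ii).}
Only the lower bound remains. Subdivide $C$ into finitely many cones,
among them $V_-$ and $V_+$. Two adjacent cones $(p,x)$ and $(x,q)$
satisfy $p+q=nx$ for some $n\ge1$, and
\[
w_{(x,q)}-w_{(p,x)}=k_x\det(x,\cdot),\qquad
k_x=\ell(p)+\ell(q)-n\ell(x).
\]
The Dehn twist formula \cite[Lemma~2]{DV} states that, for some
$\tau\in\R$ and all $i\in\Z$,
\[
\cosh\frac{\ell(p+ix)}2=F\cosh\frac{\tau+i\ell(x)}2,
\qquad F^2=1+\frac{\cosh^2(L/4)}{\sinh^2(\ell(x)/2)}.
\]
Since $F\cosh y\ge\cosh(|y|+\log F)$, we have
$\ell(p+ix)\ge|\tau+i\ell(x)|+2\log F$. The cases $i=0$ and $i=-n$
give $k_x\ge4\log F\gg e^{-\ell(x)}$. Now
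$w_{V_+}-w_{V_-}=\det(\sum k_xx,\cdot)$, where the sum runs over the
edges between $V_-$ and $V_+$. These lie in a single root and include
$u$. Hence $|\sum k_xx|\gg k_u|u|$.
\end{proof}

\subsection{Asymptotics of the entropy}

A \emph{handle pair} $(Z,T)$ in $X$ consists of disjoint subsurfaces
such that $T$ is a one-holed torus and $\partial T\subset\partial Z$.
For a simple closed geodesic $v\subset T$, define the subsurface
\[
Y_v=Z\cup\partial T\cup(T\setminus v).
\]
Write $h=h(Z)\in(0,1)$. In the upper half-plane, take the imaginary
axis as a lift of $\partial T$, parametrized by $t\mapsto ie^t$, with
a lift of $Z$ on its left. Let $\Gamma$ be the stabilizer of that
lift of $Z$, and let $\Lambda\subset[-\infty,0]$ be its limit set.

Let $\mu$ be the Patterson--Sullivan measure based at $i$. It is
$h$-conformal, and a small ball of radius $r$ centered on $\Lambda$
has measure $\asymp r^h$ \cite{Patterson,Sullivan79}. Transfer $\mu$
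to the closed, nowhere dense set
\[
K=\{y\in\R:-e^y\in\Lambda\},
\]
and put $d\nu=(\cosh y)^h\,d\mu$. By conformality, $\nu$ is
$L$-periodic. Define
\begin{equation}\label{eq:phi}
\phi(t)=\int_K\Bigl(\cosh\frac{t-y}2\Bigr)^{-2h}d\nu(y),
\qquad \Phi(t)=\phi(t)\,\phi(t+L/2).
\end{equation}
Then $\Phi$ is a positive analytic function on $\R/\frac L2\Z$.
Another choice of arclength coordinate translates or reflects $K$ and
rescales $\nu$. Thus $\Phi$, viewed on $\partial T$, is well defined
up to a constant factor.

\begin{lemma}\label{lem:asymptotic}
There is a constant $B>0$ such that, as $\ell(v)\to\infty$,
\[
h(Y_v)-h=B\,\Phi(t(v))\,e^{-h\ell(v)}
\Bigl(1+O\bigl(\ell(v)e^{-h\ell(v)}\bigr)\Bigr).
\]
\end{lemma}

\begin{proof}
We represent isometries by matrices of determinant one, up to sign,
and boundary points by unit vectors in $\R^2$. The critical exponent
of a group is then the abscissa of convergence of
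$\sum\|\gamma\|^{-2s}$. The vector
$x(t)=(e^{t/2},e^{-t/2})/\sqrt2$ spans the line corresponding to
$e^t$, and a direct calculation gives
\[
\phi(t)=\int_\Lambda|\det(x(t),\xi)|^{-2h}\,d\mu(\xi).
\]

\medskip
\noindent\textbf{1. A series over $\Gamma$.}
Let $t_+\in[0,L/2]$ and $t_-=t_++L/2$, and put $x_\pm=x(t_\pm)$. For
signs $\epsilon,\epsilon'$ and $\gamma\in\Gamma$, we have, uniformly
in $t_+$,
\begin{equation}\label{eq:transverse}
|\det(x_\epsilon,\gamma x_{\epsilon'})|\asymp\|\gamma\|
\quad\text{unless $\epsilon=\epsilon'$ and $\gamma=1$.}
\end{equation}
Indeed, the interval $[1,e^L]$ is disjoint from $\Lambda$, while the
most contracted directions of $\gamma$ and $\gamma^{-1}$ approach
$\Lambda$ as $\|\gamma\|\to\infty$. This proves
\eqref{eq:transverse} for all but finitely many $\gamma$. For the
others, the determinant is continuous in $t_+$ and does not vanish,
because the stabilizer of $(0,\infty)$ in $\Gamma$ is generated by
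$z\mapsto e^Lz$. In particular, $|\gamma x_\epsilon|\asymp\|\gamma\|$
for every $\gamma$.

For $h<s\le1$, let $S(s)$ be the positive $2\times2$ matrix with
entries
\[
S(s)_{\epsilon,\epsilon'}
=\sum_{\gamma\in\Gamma}
|\det(x_{-\epsilon},\gamma x_{\epsilon'})|^{-2s},
\]
where a vanishing determinant is omitted. We claim that there is
$B_0>0$ such that, uniformly in $s$ and $t_+$,
\begin{equation}\label{eq:pole}
S(s)_{\epsilon,\epsilon'}
=\frac{B_0\,\phi(t_{-\epsilon})\,\phi(t_{\epsilon'})}{s-h}+O(1).
\end{equation}

We use the transfer operator, as in \cite{Lalley}. The group $\Gamma$
is a Schottky group. Its free generators and their inverses $\theta$
have disjoint closed intervals $I_\theta$, with $\theta$ mapping the
exterior of $I_{\theta^{-1}}$ onto the interior of $I_\theta$. For
$f\in C^1(\bigcup I_\theta)$, put
\[
\mathcal L_sf(\xi)=\sum_{\theta:\ \xi\notin I_{\theta^{-1}}}
|\theta\xi|^{-2s}f(\theta\xi).
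\]
By the Ruelle--Perron--Frobenius theorem (see
\cite[Section~5]{Naud}), $\mathcal L_s$ has a simple leading
eigenvalue with a positive eigenfunction, and the rest of its
spectrum lies in a smaller disc. This eigenvalue is analytic in $s$
with negative derivative. At $s=h$ it equals $1$ and has eigenmeasure
$\mu$. Hence, for a fixed positive function $f_0$,
\[
\sum_{n\ge0}\mathcal L_s^nf
=\frac{f_0}{s-h}\int f\,d\mu+O(\|f\|_{C^1})
\qquad(h<s\le1).
\]

Fix a neighborhood of $\Lambda$ whose closure misses $[1,e^L]$. For
$t\in[0,L]$, choose $f$ with uniformly bounded $C^1$ norm that equals
$|\det(x(t),\cdot)|^{-2s}$ on this neighborhood. Take $n_0$ so large
that, for reduced words $\gamma$ of length $|\gamma|\ge n_0$ and all
$t'\in[0,L]$, the point $\gamma x(t')$ lies in the neighborhood and
in the interval of the first letter of $\gamma$. Then
\begin{align*}
\sum_{|\gamma|\ge n_0}|\det(x(t),\gamma x(t'))|^{-2s}
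&=\sum_{|\gamma|=n_0}|\gamma x(t')|^{-2s}
\sum_{n\ge0}\mathcal L_s^nf(\gamma x(t'))\\
&=\frac{\phi(t)\,\phi_1(t')}{s-h}+O(1)
\end{align*}
for a positive function $\phi_1$. The left side is symmetric in $t$
and $t'$, so $\phi_1=B_0\phi$. The terms with $|\gamma|<n_0$ are
bounded by \eqref{eq:transverse}. This proves \eqref{eq:pole}.

\medskip
\noindent\textbf{2. Adding the arc.}
Choose $t_+$ to represent $t(v)$, and write $d=d(v)$. Up to homotopy,
$Y_v$ is obtained from $Z$ by attaching the orthogeodesic of $v$.
Thus $\pi_1Y_v=\Gamma*\langle G\rangle$, where the lift of this arc
that starts at $ie^{t_+}$ ends at $G(ie^{t_-})$. Explicitly,
\[
G=\begin{pmatrix}e^{t_+/2}&0\\0&e^{-t_+/2}\end{pmatrix}
\begin{pmatrix}\cosh\frac d2&\sinh\frac d2\\
\sinh\frac d2&\cosh\frac d2\end{pmatrix}
\begin{pmatrix}0&1\\-1&0\end{pmatrix}
\begin{pmatrix}e^{-t_-/2}&0\\0&e^{t_-/2}\end{pmatrix}.
\]
For $\epsilon=\pm1$ and $z\in\R^2$, it follows that
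\begin{equation}\label{eq:rankone}
G^\epsilon z=\pm e^{d/2}\det(x_{-\epsilon},z)\,x_\epsilon
+O(e^{-d/2}|z|).
\end{equation}

Consider a reduced word
$\gamma_0G^{\epsilon_1}\gamma_1\cdots G^{\epsilon_k}\gamma_k$ with
$k\ge1$. Here $\gamma_i\ne1$ whenever
$\epsilon_{i+1}=-\epsilon_i$. For large $d$, its norm is
\begin{equation}\label{eq:norm}
e^{O(1+ke^{-d})}\,\|\gamma_0\|\,\|\gamma_k\|\,e^{kd/2}
\prod_{i=1}^{k-1}
|\det(x_{-\epsilon_i},\gamma_ix_{\epsilon_{i+1}})|.
\end{equation}
To see this, apply the word to a unit vector $z$ with
$|\det(x_{-\epsilon_k},\gamma_kz)|\asymp\|\gamma_k\|$. There is an
orthonormal basis of such vectors. By \eqref{eq:transverse},
\eqref{eq:rankone} and induction, the vector obtained after each
letter $G^{\epsilon_i}$ is a multiple of
$x_{\epsilon_i}+O(e^{-d})$, with a uniform constant. The step
$G^{\epsilon_i}\gamma_i$, for $i<k$, multiplies its coefficient by
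\[
\pm e^{d/2}\det(x_{-\epsilon_i},\gamma_ix_{\epsilon_{i+1}})
\bigl(1+O(e^{-d})\bigr).
\]
Finally, $|\gamma_0x_{\epsilon_1}|\asymp\|\gamma_0\|$. This gives
\eqref{eq:norm}.

Let $\rho(s)$ be the spectral radius of $S(s)$. For fixed
$s\in(h,1]$, the words with $k$ letters $G^{\pm1}$ contribute
$\asymp e^{-skd+O(ke^{-d})}\rho(s)^k$ to the Poincar\'e series. We
know that $h<h(Y_v)<1$. Writing $h(Y_v)=h+\zeta$, we obtain by
continuity
\[
\rho(h+\zeta)=e^{(h+\zeta)d+O(e^{-d})}.
\]
By \eqref{eq:pole}, this first gives $\zeta\ll e^{-hd}$. Comparing
$S(h+\zeta)$ entrywise with the rank-one matrix in \eqref{eq:pole}
then gives
\[
\rho(h+\zeta)=\frac{2B_0\Phi(t_+)}{\zeta}\bigl(1+O(\zeta)\bigr).
\]
Hence $\zeta=2B_0\Phi(t_+)e^{-hd}(1+O(de^{-hd}))$, and
\eqref{eq:arc} finishes the proof.
\end{proof}

\subsection{Singularities and limit sets}

The integral in \eqref{eq:phi} is holomorphic in the strip
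$|\operatorname{Im}t|<\pi$, where $\cosh((t-y)/2)$ has positive real
part. The limit set appears on the boundary of this strip.

\begin{lemma}\label{lem:singular}
Let $x\in\R$. The function $\Phi$ continues holomorphically from the
strip to a neighborhood of $x+i\pi$ if and only if
$x\notin K\cup(K+L/2)$.
\end{lemma}

\begin{proof}
We have $\cosh((x+i\pi-y)/2)=i\sinh((x-y)/2)$. Thus the integral
itself continues $\phi$ across $x+i\pi$ when $x\notin K$. This proves
one implication.

For the other, let $x_0$ be an endpoint of a complementary interval
of $K\cup(K+L/2)$. Let $x$ tend to $x_0$ within that interval, and
put $r=|x-x_0|$. Suppose that $x_0\in K$. For $y$ on the same side of
$x$ as $x_0$, the integrand has constant argument, and
$\nu([x_0-r,x_0+r])\asymp r^h$. These $y$ therefore contribute an
amount of modulus $\asymp r^{-h}$. The other side contributes $O(1)$.
Hence $|\phi(x+i\pi)|\asymp r^{-h}$. If $x_0\notin K$, then
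$|\phi(x+i\pi)|\asymp r^k$ for an integer $k\ge0$.

The same applies to the second factor of $\Phi$. Consequently,
$|\Phi(x+i\pi)|$ is comparable to $r^{-2h}$ or to $r^{k-h}$. As
$0<h<1$, neither is possible for a function holomorphic at
$x_0+i\pi$. Such endpoints are dense in $K\cup(K+L/2)$, and the set
of singular points is closed.
\end{proof}

The next lemma is a standard rescaling argument for Cantor sets;
compare \cite{CP}. A \emph{gap} is a complementary interval.

\begin{lemma}\label{lem:local}
Let $\Gamma$ and $\Gamma'$ be convex cocompact Fuchsian groups whose
limit sets $\Lambda$ and $\Lambda'$ are Cantor sets. If
$\Lambda\cap I=\Lambda'\cap I\ne\emptyset$ for an open interval $I$,
then $\Lambda=\Lambda'$.
\end{lemma}

\begin{proof}
Choose a hyperbolic element $\gamma\in\Gamma$ with repelling fixed
point in $I$, and let $\xi$ be its attracting fixed point. The
repelling point belongs to $\Lambda'$, so the points $\gamma^{-n}i$
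stay at bounded distance from the convex hull of $\Lambda'$. Hence
there are $\gamma_n'\in\Gamma'$ such that the sequence
$G_n=\gamma_n'\gamma^{-n}$ is bounded.

The set $G_n^{-1}\Lambda'=\gamma^n\Lambda'$ agrees with $\Lambda$ on
$\gamma^nI$, and these intervals eventually contain any compact set
avoiding $\xi$. Fix two gaps of $\Lambda$ whose closures avoid $\xi$.
For large $n$, the map $G_n$ sends them to gaps of $\Lambda'$ of
length bounded below. There are finitely many such gaps, so $G_n$ is
constant along a subsequence. For $n$ in this subsequence,
$\gamma^n\Lambda'$ agrees with $\Lambda$ away from $\xi$. Both sets
are perfect, so they are equal, and
$\Lambda'=\gamma^{-n}\Lambda=\Lambda$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $g$ and $g'$ be the genera of $X$ and $X'$. By symmetry we may
assume that $g'\le g$. Apart from this, we will use only that
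\begin{equation}\label{eq:hyp}
h(X\setminus v)\in\E(X')\quad
\text{whenever $v$ is nonseparating and
$h(X\setminus v)<\varepsilon$.}
\end{equation}

\subsection*{1. Choosing a handle}

We construct subsurfaces $Z_1\subset\cdots\subset Z_{2g-3}$ of $X$
with
\begin{equation}\label{eq:chain}
|\chi(Z_k)|=k,\qquad h(Z_k)<\varepsilon,\qquad
h(Z_k)\notin\E_{k-1}(X').
\end{equation}
Each $X\setminus\overline{Z_k}$ will be connected, with one boundary
curve for odd $k$ and two for even $k$.

Suppose that $k\le2g-4$ subsurfaces have been chosen. Define a
surface $W$ with two marked boundary components as follows. If $k=0$,
cut $X$ along a nonseparating curve and mark its two copies. If $k>0$
is even, take $X\setminus\overline{Z_k}$ and mark both boundary
curves. If $k$ is odd, cut $X\setminus\overline{Z_k}$ along a
nonseparating curve $\alpha$, and mark $\partial Z_k$ and one copy of
$\alpha$. In each case $W$ has positive genus.

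Take a curve in $W$ that bounds a pair of pants together with the
marked components. Applying powers of a Dehn twist in $W$ gives
distinct curves $\beta_n$, with lengths tending to infinity, that
bound such pants $P_n$. Let $Z^{(n)}$ be obtained by gluing $P_n$ to
$Z_k$. For $k=0$, glue the two marked cuffs of $P_n$ to each other
instead.

If $k=0$, then $h(Z^{(n)})\to0$ by Lemma~\ref{lem:limit}. Suppose
that $k>0$. For $n'\ne n$, the curve $\beta_{n'}$ crosses $\beta_n$
and cuts $P_n$ into discs and two annuli along the marked cuffs. A
subsurface contained in both $Z^{(n)}$ and $Z^{(n')}$ therefore has
entropy at most $h(Z_k)$. By Lemma~\ref{lem:limit} and strict
monotonicity, $h(Z^{(n)})$ tends to $h(Z_k)$ strictly from above. By
\eqref{eq:derived} and \eqref{eq:chain}, this limit is not an
accumulation point of $\E_k(X')$. In either case,
$Z_{k+1}=Z^{(n)}$ satisfies \eqref{eq:chain} for all large $n$. When
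$k$ is odd, we also take $n$ large enough that $\beta_n$ is longer
than $\alpha$.

Put $Z=Z_{2g-3}$. Then $T=X\setminus\overline Z$ is a one-holed
torus. By taking $n$ large in the last step, we can ensure the
following property.
\begin{itemize}
\item[$(*)$] The surface $Z$ has a unique shortest orthogeodesic. If
$g\ge3$, its feet are not antipodal on $\partial Z$.
\end{itemize}
Indeed, let $\alpha_1,\alpha_2$ be the marked cuffs in that step. Let
$r_n$ be the length of the simple orthogeodesic in $P_n$ from
$\beta_n$ to itself. Its feet divide $\beta_n$ into segments of
lengths $L_1,L_2$, where
\[
\sinh(r_n/2)\sinh(L_i/2)=\cosh(\ell(\alpha_i)/2).
\]
Thus $r_n\to0$. If $g\ge3$, then
$\ell(\alpha_1)\ne\ell(\alpha_2)$, so $L_1\ne L_2$. An orthogeodesic
that leaves $P_n$ crosses the collar of $\alpha_1$ or $\alpha_2$, so
its length is bounded below. Shortest orthogeodesics are simple, and
$P_n$ contains only one simple orthogeodesic from $\beta_n$ to
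itself. This proves $(*)$.

\subsection*{2. The nearby entropies of $X'$}

Put $h=h(Z)$. Only finitely many subsurfaces $Z'\subset X'$ have
entropy $h$. By Lemma~\ref{lem:limit}, every subsurface $Y'$ with
entropy sufficiently close to $h$ contains one of them.

By \eqref{eq:chain}, each such $Z'$ has
$|\chi(Z')|\ge2g-3\ge2g'-3$. So $X'\setminus\overline{Z'}$ is empty,
a pair of pants, or a one-holed torus $T'$. In the first two cases,
only finitely many subsurfaces contain $Z'$. In the third case, all
but finitely many subsurfaces containing $Z'$ have the form
\[
Z''\cup\partial T'\cup(T'\setminus v'),
\]
where $v'\subset T'$ is a simple closed geodesic and $Z''$ is the
union of $Z'$ with some of its other boundary curves. If $Z''\ne Z'$,
their entropies are at least $h(Z'')>h$.

Hence there are finitely many handle pairs $(Z_j',T_j')$ in $X'$,
each with $h(Z_j')=h$, such that every element of $\E(X')$ slightly
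above $h$ equals $h(Y'_{v'})$ for a curve $v'$ in some $T_j'$. For
the pair $(Z,T)$ we have $Y_v=X\setminus v$, and $h(Y_v)$ tends to
$h$ from above by Lemma~\ref{lem:asymptotic}. By \eqref{eq:hyp}, the
list of pairs is not empty. In particular,
\begin{equation}\label{eq:genus}
g'=g,\qquad |\chi(Z_j')|=|\chi(Z)|.
\end{equation}

Define the analytic function $\psi=-h^{-1}\log(B\Phi)$ using
Lemma~\ref{lem:asymptotic}, and define $\psi_j'$ in the same way for
$(Z_j',T_j')$. Primes will denote objects on these tori, and we drop
the index $j$. For every sufficiently long primitive vector $v$, fix
a \emph{partner} $v'$ with $h(Y_v)=h(Y'_{v'})$, choosing its sign so
that it lies in a root. Taking logarithms in
Lemma~\ref{lem:asymptotic} gives
\begin{equation}\label{eq:partner}
\ell(v)+\psi(t(v))=\ell'(v')+\psi'(t'(v'))+O(e^{-h\ell(v)/2}).
\end{equation}

\subsection*{3. Matching the handles}

We now show that some isometry $T\to T_j'$ carries $\psi$ to
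$\psi_j'$.

Let $R$ be a large parameter. All constants are independent of $R$,
and $c$ denotes a positive constant that may decrease from line to
line. Write $\xi\approx\xi'$ if $\xi-\xi'=O(e^{-cR})$. Call a
rational number, vector or matrix \emph{tame} if its numerators and
denominators are $R^{O(1)}$. For large $R$, a tame quantity that is
$\approx0$ is zero.

\subsubsection*{Step 3.1. A cone without small linear relations}

We find a cone $U$, at most $O(\log R)$ generations below a root,
whose two edges have length $\asymp R$ and which satisfies
\begin{equation}\label{eq:nonres}
|w_U(n)|>e^{-R^{3/4}}\qquad
\text{for all $n\in\Z^2$ with $0<|n|\le e^{R^{1/4}}$.}
\end{equation}

Start at a root and pass alternately to left and right children. The
two edge lengths stay comparable and grow geometrically. Stop at a
cone whose mediant $u$ has length $\asymp R^{1/2}$. Continue in the
same way from each of its children until reaching cones $U_-$ and
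$U_+$ with edges of length $\asymp R$. By
Lemma~\ref{lem:torus}(iii),
\[
w_{U_+}-w_{U_-}=\det(z,\cdot),\qquad
z=\kappa e^{-\ell(u)}(u+o(1)).
\]
Both functionals have norm $\asymp1$. The angle between their kernels
is therefore $\asymp|w_{U_-}(z)|\asymp|u|e^{-\ell(u)}$.

If \eqref{eq:nonres} failed for both cones, the two integer vectors
would span lines making an angle $\asymp|u|e^{-\ell(u)}$, with
$\ell(u)\asymp R^{1/2}$. But that angle is either zero or at least
$e^{-2R^{1/4}}$. So one of $U_\pm$ can serve as $U$.

\subsubsection*{Step 3.2. Affine relations on small cones}

Put $D=\lceil8\log R\rceil$. The mediants in the first $2D$
generations below $U$ have length at most some $R_1$ with
$R\le R_1\le R^{O(1)}$. Put $R_2=R_1^2$. Inside each of the $4^D$
cones of the last of these generations, choose a \emph{test cone}
whose mediant has length between $2R_2$ and $4R_2$.

For large $r$, let $\mathcal P(r)$ be the set of maximal cones, on
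all the tori $T_j'$, whose mediant has length greater than $r$. It
has $O(r^2)$ elements, and each partner of length greater than $r$
lies in one of them.

Let $V=(a,b)$ be a test cone. The vectors
\[
ia+(i^2+1)b,\qquad 1\le i\le2\,\#\mathcal P(R_2)+1,
\]
are primitive and lie in $V$, and no three are collinear. Their
partners have length between $R_2$ and $R^{O(1)}$, by
\eqref{eq:partner}. Three of these partners lie in the same cone
$V'\in\mathcal P(R_2)$. Let $x\mapsto M_Vx+p_V$ be the affine map
that sends the corresponding three vectors to their partners. Both
$M_V$ and $p_V$ are tame.

By \eqref{eq:partner} and Lemma~\ref{lem:torus}(i), the affine
functions
\[
x\longmapsto w_V(x)+\psi(t_V),\qquad
x\longmapsto w_{V'}(M_Vx+p_V)+\psi'(t_{V'})
\]
differ by $O(e^{-cR_2})$ at three noncollinear integer points of size
$R^{O(1)}$. Comparing coefficients, we obtain
\begin{align}
w_V&=w_{V'}\circ M_V+O(e^{-cR_2}),\label{eq:linear}\\
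\psi(t_V)&=\psi'(t_{V'})+w_{V'}(p_V)+O(e^{-cR_2}).
\label{eq:constant}
\end{align}

\subsubsection*{Step 3.3. Four cones with the same relation}

Define the \emph{color} of $V$ to be the cone $U'\in\mathcal P(R)$
containing $V'$. Lemma~\ref{lem:torus}(i) turns \eqref{eq:linear} and
\eqref{eq:constant} into
\[
w_U\approx w_{U'}\circ M_V,\qquad
\psi(t_U)\approx\psi'(t_{U'})+w_{U'}(p_V).
\]
By \eqref{eq:nonres}, no nonzero tame vector $n$ satisfies
$w_U(n)\approx0$. Hence $M_V$ is invertible, and $w_{U'}$ has the
same property. If $V_1$ and $V_2$ both have color $U'$, then
$w_{U'}\circ(M_{V_1}-M_{V_2})\approx0$ and
$w_{U'}(p_{V_1}-p_{V_2})\approx0$. Thus $M_V$ and $p_V$ depend only
on the color.

There are $O(R^2)$ colors, and $(4/3)^D\ge R^{2.3}$. So more than
$3^D$ test cones share one color. A rooted tree of depth $D$ in which
each vertex has at most three children has at most $3^D$ leaves.
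Applying this to the even generations below $U$, we find a cone
$C=(a,b)$, fewer than $2D$ generations below $U$, each of whose four
grandchildren contains a test cone of this color. Call these cones
$V_1,\dots,V_4$, in order from $a$ to $b$, and let $M$ and $p$ be
their common matrix and vector. From now on, $T'$ is the torus that
carries this color.

\subsubsection*{Step 3.4. The four partner cones}

The smallest cone containing $V_i$ and $V_{i+1}$ has mediant $u_i$,
where
\[
u_1=2a+b,\qquad u_2=a+b,\qquad u_3=a+2b.
\]
Note that
\begin{equation}\label{eq:three}
u_1+u_3=3u_2,
\end{equation}
that $\ell(u_i)\le R_1$, and that $\ell(a),\ell(b)\gg R$. By
\eqref{eq:linear},
\begin{equation}\label{eq:jumps}
w_{V_{i+1}}-w_{V_i}
=\bigl(w_{V'_{i+1}}-w_{V'_i}\bigr)\circ M+O(e^{-cR_2}).
\end{equation}
The left side has norm $\gg e^{-R_1}$, so $V_i'$ and $V_{i+1}'$ are
distinct, and hence disjoint. Let $C_i'$ be the smallest cone
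containing both, and let $u_i'$ be its mediant. Since $M$ and
$M^{-1}$ are tame, Lemma~\ref{lem:torus}(ii) gives
\begin{equation}\label{eq:rough}
\ell'(u_i')=\ell(u_i)+O(\log R).
\end{equation}

In particular, $u_1'$ and $u_3'$ are longer than $u_2'$. The cones
$C_1'$ and $C_2'$ both contain $V_2'$, so $C_1'$ lies in the child of
$C_2'$ that contains $V_2'$. Likewise, $C_3'$ lies in the other
child. Name the edges of $C_2'$ as $a'$ and $b'$, with $C_1'$ on the
side of $a'$. Then
\[
\ell'(u_1')\ge\ell'(2a'+b')=\ell'(u_2')+\ell'(a')+O(1).
\]
By \eqref{eq:rough}, $\ell'(a')\le\ell(a)+O(\log R)$. Similarly,
$\ell'(b')\le\ell(b)+O(\log R)$. The case $i=2$ of \eqref{eq:rough}
says that the sums of the two sides agree up to $O(\log R)$, so both
inequalities are equalities up to $O(\log R)$.

It follows that $\ell'(a'),\ell'(b')\gg R$ and that
$\ell'(u_1')=\ell'(2a'+b')+O(\log R)$. Every primitive vector other
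than $2a'+b'$ in that child is longer than $2a'+b'$ by $\gg R$. Hence
$u_1'=2a'+b'$, and in the same way $u_3'=a'+2b'$. Thus
\[
u_i'=Au_i\qquad(i=1,2,3),
\]
where $A\in\mathrm{GL}_2(\Z)$ sends $a,b$ to $a',b'$.

\subsubsection*{Step 3.5. The tori are isometric}

We can now apply Lemma~\ref{lem:torus}(iii) to both sides of
\eqref{eq:jumps}. It gives
\begin{equation}\label{eq:corners}
\kappa\det(u_i,\cdot)\approx
\pm\kappa'e^{\ell(u_i)-\ell'(Au_i)}\det(Au_i,M\,\cdot).
\end{equation}
The exponential and its inverse are $R^{O(1)}$, by \eqref{eq:rough}.
Evaluating at $u_i$ shows that the tame number $\det(Au_i,Mu_i)$ is
zero. So $A^{-1}M$ has three pairwise independent eigenvectors, and
$M=\lambda A$ for a tame $\lambda\ne0$. Now \eqref{eq:corners} gives
\[
\ell(u_i)-\ell'(Au_i)\approx\log\frac{\kappa}{|\lambda|\kappa'}
\qquad(i=1,2,3).
\]
By Lemma~\ref{lem:torus}(i), the left side is $\approx$ a linear
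function of $u_i$. The right side does not depend on $i$. By
\eqref{eq:three}, both sides are $\approx0$. On the other hand,
evaluating \eqref{eq:linear} for $V_2$ at $u_2$ gives
$\ell(u_2)\approx\lambda\ell'(Au_2)$. Hence $\lambda=1$ and
$\kappa\approx\kappa'$. As there are finitely many tori, $T$ and $T'$
have the same boundary length when $R$ is large.

By near linearity, $\ell(x)\approx\ell'(Ax)$ for $x=a,b,a+b$. Climb
from $C$ to its root. At each step, the second relation in
\eqref{eq:fricke} computes one new trace from three known ones, by
the same formula on both tori. It multiplies the largest discrepancy
in $\log\tr$ by at most $3$. There are $O(\log R)$ steps, so
$\ell(x)\approx\ell'(Ax)$ also for the edges and the mediant of the
root. These vectors come from a fixed finite set, and the length
spectra of the $T_j'$ are discrete. For large $R$, the three lengths
are therefore exactly equal. Thus $A$ is induced, up to sign, by an
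isometry $T\to T'$.

\subsubsection*{Step 3.6. The analytic functions agree}

Identify $T'$ with $T$ by this isometry, so that $M$ becomes the
identity and $C_2'=C$. Put $\eta=\psi-\psi'$. There are finitely many
isometries from $T$ to the tori $T_j'$, so $\eta$ belongs to a finite
set of analytic functions that does not depend on $R$.

By \eqref{eq:linear} and Lemma~\ref{lem:torus}(ii), the smallest cone
containing $V_i$ and $V_i'$ has a mediant of length $\gg R_2$. Hence
$t_{V_i'}=t_{V_i}+O(e^{-cR_2})$, and \eqref{eq:constant} becomes
\begin{equation}\label{eq:eta}
\eta(t_{V_i})=w_{V_i}(p)+O(e^{-cR_2}).
\end{equation}
Subtract consecutive equations and divide by $e^{-\ell(u_i)}$.
Lemma~\ref{lem:torus}(iii) gives
\[
\kappa_1\frac{d\eta}{dt}(t_C)\approx\kappa\det(u_i,p)
\qquad(i=1,2,3).
\]
The three tame numbers $\det(u_i,p)$ are therefore equal. By
\eqref{eq:three} they vanish, so $p=0$.

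Suppose that $\eta$ is not identically zero. It then has finitely
many zeros on the circle, each of finite order. By \eqref{eq:eta},
both $t_{V_2}$ and $t_{V_3}$ lie within $O(e^{-cR_2})$ of a zero.
Since $t_{V_2}\approx t_{V_3}$, it is the same zero. But
Lemma~\ref{lem:torus}(iii) gives $|t_{V_3}-t_{V_2}|\gg e^{-R_1}$, and
$R_2=R_1^2$. This is a contradiction for large $R$. Hence
$\psi=\psi'$.

\subsection*{4. Recovering the rest of the surface}

Let $(Z',T')$ be the handle pair just found. Lift the isometry
$T\to T'$ to the hyperbolic plane and conjugate $\pi_1X'$
accordingly. We may then assume that $\pi_1T=\pi_1T'$, and that both
handle pairs are normalized as in \eqref{eq:phi}. The functions
$\Phi$ and $\Phi'$ are proportional, so Lemma~\ref{lem:singular}
gives
\[
K\cup(K+L/2)=K'\cup(K'+L/2).
\]
Take an open interval that meets this set. After shrinking it at most
four times, we may assume that it still meets the set, and that
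within it each of the four closed sets above is either empty or the
whole union. On this interval, one of $K$ and $K+L/2$ is nonempty and
agrees with one of $K'$ and $K'+L/2$.

Put $\sigma(z)=e^{L/2}z$. Lemma~\ref{lem:local}, applied to
conjugates of $\Gamma$ and $\Gamma'$ by powers of $\sigma$, shows
that $\Lambda=\Lambda'$ or $\Lambda=\sigma\Lambda'$. The map $\sigma$
lifts the elliptic involution of $T$, so it normalizes $\pi_1T$.
After conjugating $\pi_1X'$ by $\sigma$ if necessary, we have
$\Lambda=\Lambda'$.

Let $\widehat\Gamma$ be the stabilizer of $\Lambda$ in
$\mathrm{PSL}_2(\R)$. It contains $\Gamma$ and $\Gamma'$. It is
discrete, because an element close to the identity must preserve two
given gaps. Since $Z$ has one boundary component, $\Gamma$ acts
transitively on the boundary lines of the convex hull of $\Lambda$.
So if $k=[\widehat\Gamma:\Gamma]$, then $\widehat\Gamma$ contains the
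translation by $L/k$ along the imaginary axis. This translation
preserves the set of feet of shortest common perpendiculars between
boundary lines. By $(*)$, we have $k\le2$, and $k=1$ if $g\ge3$.

By \eqref{eq:genus}, $Z$ and $Z'$ have the same area, so $\Gamma'$
also has index $k$. If $g\ge3$, this gives $\Gamma'=\Gamma$. If
$g=2$, then $Z$ is a one-holed torus, and $\widehat\Gamma$ is the
group $\Z/2*\Z/2*\Z/2$ of its quotient by the elliptic involution.
This group has only one torsion-free subgroup of index two, so again
$\Gamma'=\Gamma$.

Finally, $\pi_1X$ is generated by $\pi_1T$ and $\Gamma$, and both now
lie in $\pi_1X'$. Thus $X$ covers $X'$. The two surfaces have the
same genus, so they are isometric.
\end{proof}

\begin{remark}
The proof shows that one inclusion between the spectra suffices when
$g'\le g$. The condition on the genus is needed, since
$\E(X)\subset\E(X')$ for every finite cover $X'\to X$. We have not
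treated surfaces with cusps. There $\pi_1Z$ contains parabolic
elements, whereas Lemmas~\ref{lem:asymptotic}--\ref{lem:local} use
convex cocompactness.
\end{remark}

\section{Complements of Nonseparating Curves}\label{sec:nonsep}

The same argument applies to a smaller invariant, with one entropy
for each nonseparating curve. Put
\[
\mathcal N(X)=\{h(X\setminus v):
v\text{ is a nonseparating simple closed geodesic}\}.
\]

\begin{theorem}
Let $X$ and $X'$ be closed connected orientable hyperbolic surfaces.
If $\mathcal N(X)\cap(0,\varepsilon)
=\mathcal N(X')\cap(0,\varepsilon)$ for some $\varepsilon>0$, then
$X$ and $X'$ are isometric.
\end{theorem}

\begin{proof}
Name the surfaces so that $g'\le g$. Since
$\mathcal N(X')\subset\E(X')$, condition \eqref{eq:hyp} holds. This
was the only assumption on the spectra used in
Section~\ref{sec:proof}.
\end{proof}

\subsection*{AI Use}
This paper was written by an AI system, Claude (Anthropic). The
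proofs have not been checked by a human referee.

\end{document}
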